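\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ev}{\mathfrak{s}_{\mathrm{ev}}}
\newcommand{\od}{\mathfrak{s}_{\mathrm{odd}}}
\DeclareMathOperator{\Arf}{Arf}
\numberwithin{equation}{section}

\title{Split links without a weak generalized Property R}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Property R conjecture asserts that a link with the same 0-surgery as an unlink is handleslide equivalent to that unlink. We show that the corresponding assertion for split links fails, even when handleslide equivalence is relaxed to homeomorphism of traces. There is a 2-component link, one of whose components is the square knot, which has the same 0-surgery as the split union of a right-handed and a left-handed trefoil, but whose trace is not homeomorphic to the trace of any split link. It belongs to an infinite family whose traces need arbitrarily many $S^2\times S^2$ summands before they decompose smoothly as boundary connected sums. By contrast, if an $n$-component link surgers to a connected sum of $n$ homology $S^1\times S^2$'s, then its trace always decomposes topologically. This answers a question of Lidman, Oliveira-Smith, and Zupan.
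\end{abstract}

\maketitle

\section{Introduction}

Gabai's solution of the Property R conjecture gives complete control of the essential spheres in 0-surgeries on knots.

\begin{theorem}[\cite{Ga}]\label{thm:gabai}
If $K$ is a nontrivial knot in $S^3$, then its 0-surgery $S^3_0(K)$ is irreducible.
\end{theorem}

For links, handleslides change the link while preserving the surgery, so the most one can ask is that essential spheres become visible after sliding. The central case is the following.

\begin{conjecture}[Generalized Property R conjecture (GPRC); see \cite{GST}]
An $n$-component framed link with surgery $\#^n(S^1\times S^2)$ can be converted to an unlink by handleslides.
\end{conjecture}

The \emph{trace} $X_L$ of an integrally framed link $L$ is the result of attaching 2-handles to $B^4$ along $L$. \emph{Weak handleslide equivalence} allows, in addition to handleslides, the creation and removal of distant 0-framed unknots and of cancelling pairs of 1- and 2-handles. Thus weakly equivalent links have diffeomorphic traces after boundary connected sums with copies of $S^2\times D^2$. The weak GPRC, in which these extra moves are permitted, is the smooth Poincar\'e conjecture for homotopy 4-spheres without 1-handles~\cite{GST}.

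Call a link \emph{split} if its components lie in pairwise disjoint balls. Lidman, Oliveira-Smith, and Zupan~\cite{LOZ} constructed 2-component links that surger to connected sums of two homology $S^1\times S^2$'s and are not weakly handleslide equivalent to split links. Their obstruction lies in the surgered 3-manifold. One of its summands is not 0-surgery on any knot, by work of Hedden, Kim, Mark, and Park~\cite{HKMP} and of Johnson, so no split link has that surgery.

The GPRC concerns the opposite situation, in which a split link with the given surgery does exist. An obstruction must then distinguish two surgery descriptions of a single 3-manifold. Our main theorem gives counterexamples of this kind. Write $C_{2,q}$ for the $(2,q)$-cable of a knot $C$.

\begin{theorem}\label{thm:main}
Let $C$ and $D$ be any knots, and let $q\equiv\pm3\pmod 8$. There is a 2-component 0-framed link $L$ with the following properties.
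\begin{enumerate}
\item The link $L$ has the same 0-surgery as the split link $C_{2,q}\sqcup D_{2,-q}$.
\item For no $k\geq0$ is $X_L\,\natural\,(\natural^k S^2\times D^2)$ homeomorphic to the trace of a split link.
\end{enumerate}
In particular, $L$ is not weakly handleslide equivalent to any split link.
\end{theorem}

The construction makes sense for every odd $q$, and one component of $L$ is $C_{2,q}\#D_{2,-q}$. When $C$ and $D$ are unknots we denote the link by $L_q$. For example, $L_3$ contains the square knot and has the same 0-surgery as two distant trefoils of opposite handedness. The square knot is also a component of the potential counterexamples to the GPRC in~\cite{GST}.

The trace of a split link is a boundary connected sum. We call a decomposition $Z_1\natural Z_2$ \emph{essential} if neither $\partial Z_i$ is $S^3$. The traces of the links $L_q$ are arbitrarily far from having an essential smooth decomposition, whatever the summands are allowed to be.

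\begin{theorem}\label{thm:stab}
Let $j\geq1$. The manifold $X_{L_{4j-1}}\#m(S^2\times S^2)$ is an essential smooth boundary connected sum for all sufficiently large $m$, but not for any $m<8j/9$.
\end{theorem}

It is asked in~\cite{LOZ} whether the traces constructed there decompose in the topological category. They do, and so does every other trace of this type.

\begin{theorem}\label{thm:top}
Suppose that surgery on an $n$-component integrally framed link $L$ is $Y_1\#\cdots\#Y_n$, where $H_1(Y_i)\cong\Z$ for each $i$. Then $X_L$ is homeomorphic, relative to its boundary, to $X_1\natural\cdots\natural X_n$, where $X_i$ is a compact topological 4-manifold homotopy equivalent to $S^2$ with $\partial X_i=Y_i$.
\end{theorem}

This is an application of Freedman's work, along the lines of Boyer's classification of simply connected 4-manifolds with boundary~\cite{Bo1,Bo2}. The summands need not be smoothable. For closed 4-manifolds, a gap between topological and smooth splitting was found by Kreck, L\"uck, and Teichner~\cite{KLT}. The same methods show that the handedness of the trefoils in our simplest example matters.

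\begin{corollary}\label{cor:trefoil}
Let $T$ be a trefoil, $-T$ its mirror image, and $U$ the unknot. The 2-component links with the same 0-surgery as $T\sqcup -T$ have exactly two homeomorphism types of traces. For each of $T\sqcup T$ and $T\sqcup U$ there is exactly one.
\end{corollary}

To prove Theorem~\ref{thm:main}, we slide one cable over the other, cut the trace open between its two 2-handles, and reglue by a Dehn twist along a Klein bottle. The result is again a link trace with the same boundary. However, the spin structure that it induces has changed on both prime summands, and their Rokhlin invariants detect this.

Regluing between the handles is an idea of Meier and Zupan~\cite{MeZ}, who used twists along tori in 0-surgeries on generalized square knots. Rokhlin invariants of 0-surgeries were used as an obstruction in~\cite{HKMP}. The effect of a 0-surgery homeomorphism on spin structures is its \emph{parity}, studied for knots in~\cite{Bo1,MP}; see~\cite{ZS} for recent work on links that share a 0-surgery.

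We do not settle the GPRC or the weak GPRC. Our obstruction vanishes for $\#^n(S^1\times S^2)$, because all spin structures on that manifold are equivalent. The weak GPRC predicts that the following cannot happen when the split link is an unlink.

\begin{question}
Is there a 0-framed link whose trace is homeomorphic to the trace of a split link, but is not diffeomorphic to the trace of any split link?
\end{question}

\section*{Outline}
Section~\ref{sec:prelim} collects facts about spin structures. In Section~\ref{sec:proof} we construct the links and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:stab} is proved in Section~\ref{sec:stab}, and Theorem~\ref{thm:top} and Corollary~\ref{cor:trefoil} are proved in Section~\ref{sec:top}.

\section{Preliminaries}\label{sec:prelim}

Manifolds are compact and oriented, and they are smooth unless we say otherwise. Framings are integral. A general reference is~\cite{GS}.

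The linking matrix of an $n$-component framed link $L$ presents the first homology of its surgery. If this group is $\Z^n$, then the matrix is zero. In that case $L$ is 0-framed and the intersection form of $X_L$ vanishes. Since $X_L$ is simply connected, it has a unique spin structure. We denote the restriction of this structure to $\partial X_L$ by $\s_L$.

Spin structures are also defined for topological manifolds, and the two notions agree on smooth manifolds. Hence a homeomorphism $X_L\to X_{L'}$ carries $\s_L$ to $\s_{L'}$. Its restriction to the boundary is isotopic to a diffeomorphism.

For a knot $K$, the manifold $S^3_0(K)$ has two spin structures. We call $\s_K$ the \emph{even} one, denoted $\ev$, and we call the other one \emph{odd}, denoted $\od$. Recall that the Rokhlin invariant $\mu(Y,\s)\in\Z/16$ is the signature of any smooth spin 4-manifold with spin boundary $(Y,\s)$. It is additive under connected sum.

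\begin{lemma}\label{lem:rokhlin}
There is a spin cobordism from $(S^3_0(K),\od)$ to $S^3_{+1}(K)$ with a single 2-handle and signature zero. Moreover,
\[
\mu(S^3_0(K),\ev)=0\qquad\text{and}\qquad \mu(S^3_0(K),\od)=8\Arf(K).
\]
\end{lemma}

\begin{proof}
Attach a 2-handle along a meridian of $K$ with framing $-1$. Blowing down identifies the new boundary with $S^3_{+1}(K)$. The union of this handle with $X_K$ has intersection form $\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$. This form has signature zero, so the cobordism does too. The form is odd, so $\ev$ does not extend over the handle. As $\ev$ and $\od$ differ on the meridian, $\od$ does extend.

The first formula holds because $\sigma(X_K)=0$. The second follows from the cobordism and the formula $\mu(S^3_{+1}(K))=8\Arf(K)$ of Gonz\'alez-Acu\~na~\cite{GA}.
\end{proof}

A \emph{punctured} copy of a closed 3-manifold $Q$ is the complement of the interiors of finitely many disjoint balls. A spin structure on it extends uniquely over $Q$. Thus a spin structure on a connected sum amounts to a spin structure on each summand. We need to know that the uniqueness of prime decompositions respects this information. The usual argument (compare~\cite{Mi}) shows that it does.

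\begin{lemma}\label{lem:prime}
Let $(Y,\s)=(P_1,\s_1)\#\cdots\#(P_k,\s_k)$, where each $P_i$ is irreducible or is $S^1\times S^2$. Let $Q\not\cong S^3$ be a closed irreducible 3-manifold, and suppose that a punctured copy $Q^\circ$ is embedded in $Y$. Then $Q$, with the orientation and spin structure induced from $Y$, is diffeomorphic as a spin manifold to some $(P_i,\s_i)$.
\end{lemma}

\begin{proof}
Choose a union $\mathcal S$ of disjoint spheres, transverse to $\partial Q^\circ$, that cuts $Y$ into punctured copies of the irreducible $P_i$ and punctured 3-spheres. If $\mathcal S$ meets $\partial Q^\circ$, take a disk $\Delta\subset\mathcal S$ bounded by an innermost circle of intersection.

If $\Delta$ lies outside $Q^\circ$, add a neighborhood of $\Delta$ to $Q^\circ$. This gives a copy of $Q$ with one more puncture. If $\Delta$ lies inside $Q^\circ$, then it cuts off a punctured ball, because $Q$ is irreducible. In that case remove this punctured ball and a neighborhood of $\Delta$. Either operation reduces the number of intersection circles and preserves the induced spin structure on $Q$. So we may assume $\mathcal S\cap\partial Q^\circ=\emptyset$. A sphere of $\mathcal S$ inside $Q^\circ$ bounds a punctured ball in $Q^\circ$, which we also remove.

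Now $Q^\circ$ lies in a punctured copy of $P$, where $P$ is $S^3$ or an irreducible $P_i$. Each component of $\partial Q^\circ$ bounds a ball in $P$. None of these balls contains $Q^\circ$, since otherwise Alexander's theorem would give $Q\cong S^3$. Therefore $P$ is obtained from $Q^\circ$ by attaching balls, and the inclusion extends to the required diffeomorphism.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with the diffeomorphism used for the regluing.

\begin{lemma}\label{lem:klein}
Let $M$ be a closed 3-manifold with $H_1(M)\cong\Z$ that contains an embedded Klein bottle. Then an orientation-preserving diffeomorphism of $M$ interchanges its two spin structures.
\end{lemma}

\begin{proof}
Since $M$ is orientable, the Klein bottle has a neighborhood
\[
N=\bigl(\R/2\pi\Z\times[-1,1]\times\R\bigr)\big/\,(\theta,t,z+1)\sim(-\theta,-t,z),
\]
in which it is the surface $B=\{t=0\}$. Consider the circles
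\[
c=\{t=0,\ z=0\},\qquad a_0=\{\theta=0,\ t=0\},\qquad a_1=\{\theta=\pi,\ t=0\}.
\]
The rectangle $\{0\le\theta\le\pi,\ t=0,\ 0\le z\le1\}$ shows that
\begin{equation}\label{eq:c}
[c]=[a_0]+[a_1]\quad\text{in }H_1(N;\Z/2).
\end{equation}

Choose a smooth odd function $h\colon[-1,1]\to[-1,1]$ that equals $1$ near $t=1$, and set
\[
\varphi(\theta,t,z)=(\theta+\pi+\pi h(t),\,t,\,z).
\]
This map commutes with $(\theta,t)\mapsto(-\theta,-t)$, because $h$ is odd and $\theta$ is taken modulo $2\pi$. So it is a diffeomorphism of $N$. It is the identity near $\partial N$, and we extend it by the identity over $M$. It interchanges $a_0$ and $a_1$.

Rotate the pair $(\partial_\theta,\partial_t)$ through the angle $\pi z$ and adjoin $\partial_z$. This frame descends to a trivialization of $TN$, which determines a spin structure $\s_0$ on $N$. In the coordinate frame, $d\varphi$ is the shear $\partial_t\mapsto\partial_t+\pi h'(t)\partial_\theta$. Scaling its coefficient to zero gives a homotopy, well defined on $N$, from the image of our trivialization under $\varphi$ to the trivialization itself. Hence $\varphi^*\s_0=\s_0$.

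Now let $\s$ be a spin structure on $M$, and write $\s|_N=\s_0+u$ with $u\in H^1(N;\Z/2)$. We claim that $u(c)=1$. Frame $c$ by $\partial_t$. Cutting $B$ along $c$ gives an annulus whose oriented boundary is $\pm2c$. Since $H_1(M)$ is torsion-free, $c$ is nullhomologous in $M$. The pushoff of $c$ along $\partial_t$ misses the annulus, so it has linking number zero with $c$. Our framing is therefore the one given by a Seifert surface for $c$. Restricting $\s$ to that surface shows that $\s$ induces the bounding spin structure on the framed circle $c$.

On the other hand, along $c$ the trivialization defining $\s_0$ consists of the tangent vector $\partial_\theta$ and the normal framing $(\partial_t,\partial_z)$. So $\s_0$ induces the Lie group spin structure on $c$, which does not bound. This proves the claim.

By~\eqref{eq:c}, $u(a_0)\neq u(a_1)$. Thus $\varphi^*u\neq u$, and $\varphi^*\s\neq\s$.
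\end{proof}

\begin{proposition}\label{prop:link}
Let $q$ be odd, let $K_1=C_{2,q}$ and $K_2=D_{2,-q}$, and put $Y_i=S^3_0(K_i)$. There is a 2-component 0-framed link $L$, one of whose components is $K_1\#K_2$, such that
\[
(\partial X_L,\s_L)\cong(Y_1,\od)\#(Y_2,\od).
\]
\end{proposition}

\begin{proof}
Let $X$ be the trace of the 0-framed split link $K_1\sqcup K_2$, and let $Y=\partial X=Y_1\#Y_2$. The spin structure of $X$ is even on both summands. Slide $K_1$ over $K_2$ along a band that realizes the connected sum. We obtain a 0-framed link $K\cup J$ with trace $X$, where $K=K_1\#K_2$. Write
\[
X=X_K\cup_M W,\qquad M=S^3_0(K),
\]
where $W$ is the cobordism from $M$ to $Y$ given by the 2-handle along $J$.

We record the first homology of $W$. Since $J$ has linking number zero with $K$, inclusion gives an isomorphism $H_1(M)\cong H_1(W)$. Let $m_1,m_2\in H_1(Y)$ be the meridians of $K_1,K_2$. The slide replaces the basis $(e_1,e_2)$ of $H_2(X)$ by $(e_1+e_2,e_2)$. The meridians of $K$ and $J$ form the dual basis, so they are $m_1$ and $m_2-m_1$. Viewed from $Y$, the handle of $W$ is attached along the meridian of $J$. It follows that
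\begin{equation}\label{eq:meridians}
m_1\text{ and }m_2\text{ each generate }H_1(W)\cong\Z.
\end{equation}

A $(2,q)$-cable bounds a M\"obius band in a neighborhood of its companion, and this band induces the framing $2q$ on the cable. The boundary connected sum of the bands for $K_1$ and $K_2$ is a punctured Klein bottle with boundary $K$. It induces the framing $2q-2q=0$. A meridian disk of the surgery torus therefore caps it off to a Klein bottle in $M$. Let $\varphi\colon M\to M$ be given by Lemma~\ref{lem:klein}, and define
\[
X'=X_K\cup_\varphi W.
\]
This manifold is obtained from $X_K$ by attaching one 2-handle. After an isotopy in $M$, the attaching circle is a framed knot $J'$ disjoint from the surgery torus. Hence $X'=X_L$ for the framed link $L=K\cup J'$ in $S^3$. Its boundary is still $Y$. Since $H_1(Y)\cong\Z^2$, the link $L$ is 0-framed.

The spin structures of $X$ and $X'$ both restrict to the unique spin structure of $X_K$. By the choice of $\varphi$, their restrictions to $W$ disagree along $M$. So these restrictions differ by the nonzero class in $H^1(W;\Z/2)$. By~\eqref{eq:meridians}, this class is nonzero on both $m_1$ and $m_2$. Therefore $\s_L$ is odd on both summands.
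\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the link of Proposition~\ref{prop:link}, so that (1) holds. The Alexander polynomial of $K_1$ is $\Delta_{T_{2,q}}(t)\Delta_C(t^2)$, whose value at $-1$ is $\pm q$. A knot has Arf invariant one exactly when this value is $\pm3$ modulo $8$~\cite{Le}. So $\Arf(K_1)=1$. In particular $K_1$ is nontrivial, and $Y_1$ is irreducible by Theorem~\ref{thm:gabai}.

Suppose that $X_L\,\natural\,(\natural^kS^2\times D^2)$ is homeomorphic to the trace of a split link $A_1\sqcup\cdots\sqcup A_r$. The intersection form vanishes, so every $A_i$ is 0-framed. Restricting the homeomorphism to the boundary embeds a punctured copy of $(Y_1,\od)$, possibly with its orientation reversed, in
\[
(S^3_0(A_1),\ev)\#\cdots\#(S^3_0(A_r),\ev).
\]
Each summand here is irreducible or is $S^1\times S^2$. By Lemma~\ref{lem:prime}, $(Y_1,\od)$ is diffeomorphic up to orientation to some $(S^3_0(A_i),\ev)$. By Lemma~\ref{lem:rokhlin}, the first has Rokhlin invariant $8$ and the second has Rokhlin invariant $0$. This contradiction proves (2).

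A weak handleslide equivalence from $L$ to a split link would give a diffeomorphism of traces after adding distant 0-framed unknots to both links, and this is excluded by (2).
\end{proof}

\begin{remark}
The Rokhlin invariant of the whole surgery gives no information, since it is $8+8=0$ for $L$ and $0+0=0$ for the split link. It is the prime decomposition that separates the two.
\end{remark}

\section{Smooth decompositions after stabilization}\label{sec:stab}

Furuta's theorem~\cite{Fu} states that a closed smooth spin 4-manifold $N$ with indefinite intersection form satisfies $b_2(N)\geq\frac{10}{8}|\sigma(N)|+2$. Since $|\sigma|\geq b^--b^+$, it implies
\begin{equation}\label{eq:furuta}
9b^+(N)\geq b^-(N)+8.
\end{equation}

By~\cite{Mo}, $S^3_{+1}(T_{2,4j-1})=-\Sigma(2,4j-1,8j-3)$, where the Brieskorn sphere is oriented as the link of a singularity. Let $P_j$ be the star-shaped plumbing with central weight $-2$ and with three legs whose weights, read outward from the center, are
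\[
(-2),\qquad(-2,-2j),\qquad(\underbrace{-2,\dots,-2}_{8j-4}).
\]
The legs have determinants $2$, $4j-1$, and $8j-3$ up to sign, and
\[
-2+\frac12+\frac{2j}{4j-1}+\frac{8j-4}{8j-3}=-\frac1{2(4j-1)(8j-3)}.
\]
So $P_j$ is the negative definite plumbing bounded by $\Sigma(2,4j-1,8j-3)$. It has $b_2(P_j)=8j$, and it is spin because all of its weights are even. For $j=1$ it is the negative $E_8$ plumbing.

\begin{lemma}\label{lem:bound}
If $Z$ is a simply connected smooth spin 4-manifold with spin boundary $(S^3_0(T_{2,4j-1}),\od)$, then $b_2(Z)\geq\frac{8j}{9}+1$.
\end{lemma}

\begin{proof}
Attach the 2-handle of Lemma~\ref{lem:rokhlin} to $Z$. The result $Z'$ is spin, has $b_2(Z')=b_2(Z)+1$, and has boundary $-\partial P_j$. Its intersection form is unimodular. The map $H_2(\partial Z)\to H_2(Z)$ is injective because $H_3(Z,\partial Z)\cong H^1(Z)=0$, and $H_2(Z)\to H_2(Z')$ is injective as well. So $H_2(Z')$ contains a nonzero class of square zero, and the form is indefinite. Consequently
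\[
1\leq b^+(Z')\leq b_2(Z)\qquad\text{and}\qquad b^-(Z')\geq1.
\]
The closed manifold $N=Z'\cup P_j$ is spin and indefinite, with $b^+(N)\leq b_2(Z)$ and $b^-(N)\geq8j+1$. Now~\eqref{eq:furuta} gives $9b_2(Z)\geq8j+9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Write $L=L_{4j-1}$, so that $Y_1=S^3_0(T_{2,4j-1})$ and $Y_2=-Y_1$. Suppose that
\[
X_L\#m(S^2\times S^2)\cong Z_1\natural Z_2
\]
is an essential smooth decomposition. Both $Z_i$ are simply connected and spin. Since $Y_1$ and $Y_2$ are irreducible, uniqueness of prime decompositions shows that both $\partial Z_i$ are irreducible. By Proposition~\ref{prop:link} and Lemma~\ref{lem:prime}, each $Z_i$ has spin boundary $(Y_1,\od)$ after possibly reversing its orientation. Lemma~\ref{lem:bound} gives
\[
2m+2=b_2(Z_1)+b_2(Z_2)\geq\frac{16j}9+2,
\]
and so $m\geq8j/9$.

For the other assertion, choose simply connected smooth spin manifolds $Z_i$ with spin boundaries $(Y_i,\od)$; these exist by~\cite{Ka}. Then $Z_1\natural Z_2$ and $X_L$ have the same spin boundary, so $\sigma(Z_1)+\sigma(Z_2)\equiv\sigma(X_L)=0\pmod{16}$. After summing $Z_1$ with suitably oriented $K3$ surfaces, we may assume $\sigma(Z_1\natural Z_2)=0$. Simply connected smooth spin 4-manifolds with the same spin boundary and the same signature become diffeomorphic after connected sum with suitable numbers of copies of $S^2\times S^2$. This is~\cite[Theorem 2]{Kr}, together with the fact that the signature is injective on $\Omega_4^{\mathrm{Spin}}$. Absorbing the copies on one side into $Z_1$ gives an essential decomposition of $X_L\#m(S^2\times S^2)$ for all large $m$.
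\end{proof}

\section{Topological decompositions}\label{sec:top}

In the topological category, the spin boundary determines the traces that we are considering. The next two lemmas are special cases of Boyer's results~\cite{Bo1,Bo2}. We include short proofs in the form that we need.

\begin{lemma}\label{lem:exist}
Let $Y$ be a closed 3-manifold with $H_1(Y)\cong\Z$, and let $\s$ be a spin structure on $Y$. Then $(Y,\s)$ is the spin boundary of a topological 4-manifold that is homotopy equivalent to $S^2$ and has zero intersection form.
\end{lemma}

\begin{proof}
Choose a knot generating $H_1(Y)$, and frame it so that $\s$ extends over the corresponding 2-handle cobordism $W$. Surgery on this knot is a homology sphere $\Sigma$, and $H_1(W)=0$. By Freedman~\cite{Fr}, $\Sigma$ bounds a contractible topological 4-manifold. Attach to it the 2-handle along the dual knot that recovers $Y$.

The result $X$ is homotopy equivalent to $S^2$. Its form vanishes because $H_1(\partial X)\cong\Z$, so it is spin. Its spin structure restricts to the unique spin structure on the copy of $W$ that it contains, and hence to $\s$ on $Y$.
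\end{proof}

\begin{lemma}\label{lem:unique}
Let $X$ and $X'$ be simply connected topological 4-manifolds with zero intersection forms and the same nonempty connected spin boundary $(Y,\s)$. Then the identity of $Y$ extends to a homeomorphism $X\to X'$.
\end{lemma}

\begin{proof}
By duality, the reduced homology of each of $X$ and $X'$ is free and is concentrated in degree two. Since the forms vanish, inclusion gives isomorphisms $H_2(X)\cong H_2(Y)\cong H_2(X')$. Let $n$ be the common rank.

The closed manifold $N=X\cup_Y-X'$ is simply connected and spin. The sequence of the pair $(N,X)$ reads
\[
0\to H_2(X)\to H_2(N)\to H_2(X',Y)\cong\Z^n\to0.
\]
So the common image $A$ of $H_2(X)$ and $H_2(X')$ is an isotropic direct summand of half rank in the even unimodular lattice $H_2(N)$. Choose a basis $a_i$ of $A$ and classes $b_i$ with $a_i\cdot b_k=\delta_{ik}$. As the form is even, we can change the $b_i$ by elements of $A$ so that they span an isotropic complement $B$.

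Every isometry between the forms of closed simply connected spin topological 4-manifolds is induced by a homeomorphism~\cite[Theorem 10.1]{FQ}. We may therefore identify $N$ with the boundary of $V=\natural^n(S^2\times B^3)$ in such a way that $B$ is the kernel of $H_2(N)\to H_2(V)$. Then $A$ maps isomorphically to $H_2(V)$, and the inclusions of $X$ and $X'$ in $V$ are homotopy equivalences. Taking a bicollar of $Y$ in $N$ as its side, we regard $V$ as a simply connected $h$-cobordism from $X$ to $X'$ that is a product on the boundary. This product structure extends over $V$ by the topological $h$-cobordism theorem~\cite[Theorem 7.1A]{FQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
The surgery has first homology $\Z^n$, so $X_L$ has zero intersection form. Let $\s_i$ be the spin structure on $Y_i$ determined by $\s_L$, and let $X_i$ be the filling of $(Y_i,\s_i)$ from Lemma~\ref{lem:exist}. Apply Lemma~\ref{lem:unique} to $X_L$ and $X_1\natural\cdots\natural X_n$.
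\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trefoil}]
By mirroring, we may assume that $T=T_{2,3}$. Let $L$ be a 2-component link with one of the three surgeries. By Lemma~\ref{lem:unique}, it suffices to find the possibilities for $(\partial X_L,\s_L)$. Its Rokhlin invariant is $\sigma(X_L)=0$. By Lemma~\ref{lem:rokhlin}, $\s_L$ is therefore odd on an even number of the summands $S^3_0(\pm T)$.

For $T\sqcup U$, this forces $\s_L$ to be even on $S^3_0(T)$. The two spin structures on $S^1\times S^2$ are interchanged by a diffeomorphism, so there is just one possibility.

For $T\sqcup T$, suppose that $\s_L$ is odd on both summands. Attach the 2-handle of Lemma~\ref{lem:rokhlin} to each summand. The resulting spin manifold has a unimodular form of rank four that vanishes on the rank two subgroup $H_2(X_L)$, so it has $b^+=b^-=2$. Capping it with $P_1\natural P_1$ gives a closed smooth spin manifold with $b^+=2$ and $b^-=18$, contrary to~\eqref{eq:furuta}. Hence $\s_L$ is even on both summands.

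For $T\sqcup-T$, the structure $\s_L$ is even on both summands or odd on both. These cases are realized by the split link and by $L_3$, whose traces are not homeomorphic by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
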